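\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
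\newcommand{\bb}{\mathbf{b}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\area}{area}

\begin{document}
\title{Gromov--Witten cycles of elliptic orbifolds and theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Generating series of curves on a Calabi--Yau target tend to be quasi-modular forms, although nothing in their definition refers to the modular group. For the elliptic curve this goes back to \cite{Di,OP}. Such statements are usually proved by computing the series or by identifying them with a B-model. There is an older source of modular forms: a Gaussian sum over a lattice is modular by Poisson summation. We show that the Gromov--Witten cycles of the elliptic orbifolds $\PP^1$ are quasi-modular for this reason.

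Let $r=3,4$ or $6$, let $G\subset\C^*$ be the group of $r$-th roots of unity, and put
\[
L=\Z[e^{2\pi\ii/r}],\qquad E=\C/L,\qquad \X=[E/G].
\]
Then $\X$ is the orbifold $\PP^1$ of type $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Its Chen--Ruan cohomology has a basis consisting of the unit $\one$, the class $\D$ of a general point, and the fundamental classes of the twisted sectors. Let $\Mbar_{g,n}(\X,d)$ be the space of stable maps whose coarse map to $\PP^1$ has degree $d$. For $2g-2+n>0$, let $\pi$ be its forgetful map to $\Mbar_{g,n}$ and set
\[
\Lambda^{\X}_{g,n}(\gamma_1,\dots,\gamma_n)(q)=\sum_{d\ge0}q^d\,
\pi_*\Big([\Mbar_{g,n}(\X,d)]^{\vir}\cap\prod_{i=1}^n\mathrm{ev}_i^*\gamma_i\Big).
\]
The coefficients lie in $H^*(\Mbar_{g,n},\QQ)$. We give a new proof of the main theorem of Milanov, Ruan and Shen \cite{MRS}, in the following explicit form.

\begin{theorem}\label{main}
Let $\gamma_1,\dots,\gamma_n$ be basis elements, of which $n_{\tw}$ are twisted and $n_{\D}$ are equal to $\D$. Then $\Lambda^{\X}_{g,n}(\gamma_1,\dots,\gamma_n)(q)$ converges for $|q|<1$. With $q=e^{2\pi\ii\tau/r}$, it is a cycle-valued quasi-modular form of weight
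\[
2g-2+n_{\tw}+2n_{\D}
\]
for the principal congruence subgroup $\Gamma(r)$, holomorphic at every cusp.
\end{theorem}

\begin{corollary}
The integral of this series against any cohomology class of $\Mbar_{g,n}$, for instance a polynomial in the $\psi$, $\kappa$ and $\lambda$ classes, is a quasi-modular form for $\Gamma(r)$ of the same weight.
\end{corollary}

The proof in \cite{MRS} goes through mirror symmetry. It uses Saito's primitive forms and the monodromy calculations of \cite{MR}, the genus-zero reconstruction and estimates of \cite{KS}, Teleman's classification of semisimple field theories \cite{Te}, and an extension across the caustic. Shen and Zhou \cite{SZ} removed mirror symmetry for the numerical invariants, and obtained the group and weight above in that setting. They match the WDVV equations of each orbifold with Ramanujan identities and then use $g$-reduction, which does not apply to cycles. For the elliptic curve, the cycle-valued theorem was proved by Oberdieck and Pixton \cite{ObP} using degeneration and the double ramification cycle.

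We use none of these results. The three orbifolds and all genera are treated at once, with no reconstruction and no semisimplicity. A map to $\X$ is a $G$-cover $C$ with an equivariant map $C\to E$. Up to torsion, the homotopy classes of equivariant maps form a lattice, on which the degree is a quadratic form. A class contains a holomorphic map exactly when its $(0,1)$-part vanishes. So if we pull back a Gaussian Thom form by the $(0,1)$-part and sum over the lattice, we get a differential form on the moduli space of covers whose coefficients are theta series. Its integrals are the Gromov--Witten series.

The point that needs care is the boundary, where the Hodge metric degenerates. We keep the Hodge metric in the Gaussian, but take the connection from a metric which is smooth on the compactification. The theta series is then quasi-modular at every point, and one estimate shows that the boundary contributes nothing. Besides the foundations of Gromov--Witten theory, the inputs are the Mathai--Quillen form, the transformation law of Siegel theta series, and the logarithmic degeneration of a period matrix.

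Section \ref{sec:2} collects what we need about theta series and Thom forms. Section \ref{sec:3} describes stable maps in terms of periods. In Section \ref{sec:4} we define the theta form and find its transformation law. In Section \ref{sec:5} we integrate it and prove Theorem \ref{main}.

\subsection{Acknowledgements}
Several ideas are borrowed. The representation of generating series of cycles by theta forms is due to Kudla and Millson \cite{KM}, and its formulation by superconnections and Mathai--Quillen forms to Garc\'ia \cite{Ga} and Branchereau \cite{Br}. In genus zero our lattices are of the kind introduced by Thurston \cite{Th}, and Engel and Smillie \cite{ES} integrated their Siegel theta functions to count tilings of the sphere. Hong and Shin \cite{HS} obtained three-point invariants of $\X$ by counting lattice points. Greer and Lian \cite{GL} related virtual classes of maps to elliptic curves to Noether--Lefschetz cycles and proposed to apply Kudla--Millson theory. This was done on the moduli of abelian varieties in \cite{GGI,Yao}; the first of these, which combines Mathai--Quillen forms with cusp estimates, is the closest to our method. Quasi-modular forms arising from the boundary of unitary Shimura varieties appear in \cite{GT}. We have not found the present treatment of the boundary, or its application to Theorem \ref{main}, in earlier work.

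\section{Theta series and Thom forms}\label{sec:2}

This section contains no Gromov--Witten theory. Throughout the paper $\Gamma=\Gamma(r)$, $\tau\in\HH$ and $y=\im\tau$. The letters $c$ and $C$ in estimates denote positive constants, which may change from line to line.

\subsection{Quasi-modular forms}
For $\nu=(\nu_{ij})\in\SL_2(\Z)$ put
\[
j_\nu=\nu_{21}\tau+\nu_{22},\qquad
x_\nu=\frac{\nu_{21}}{j_\nu}=\frac1{\tau-\nu^{-1}\infty},\qquad
(f|_k\nu)(\tau)=j_\nu^{-k}f(\nu\tau).
\]
A direct computation gives
\begin{equation}\label{moebius}
\frac1{\nu\tau-\nu w}=j_\nu^2\Big(\frac1{\tau-w}-x_\nu\Big).
\end{equation}

\begin{definition}
A function $f$ on $\HH$ is a quasi-modular form of weight $k$ for $\Gamma$ if there are holomorphic functions $f_0=f,f_1,\dots,f_s$ such that $\hat f=\sum_i f_i(\tau)(\tau-\bar\tau)^{-i}$ has the following properties.
\begin{enumerate}
\item $\hat f|_k\nu=\hat f$ for all $\nu\in\Gamma$.
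\item For all $\nu\in\SL_2(\Z)$, the coefficients of $\hat f|_k\nu$ as a polynomial in $(\tau-\bar\tau)^{-1}$ are holomorphic at $\ii\infty$.
\end{enumerate}
A cycle-valued quasi-modular form is a function $\HH\to H^*(\Mbar_{g,n},\C)$ whose coordinates are quasi-modular forms.
\end{definition}

It is convenient to separate the transformation law from holomorphy. Let $\F_k^s$ be the vector space of all functions $f:\HH\to\C$ such that for every $\tau$ there is a polynomial $R_\tau$ of degree at most $s$ with
\begin{equation}\label{law}
(f|_k\nu)(\tau)=R_\tau(x_\nu)\qquad\text{for all }\nu\in\Gamma .
\end{equation}

\begin{lemma}\label{qm}
The spaces $\F_k^s$ have the following properties.
\begin{enumerate}
\item If $0\le e\le s$ and $h|_{k-2e}\nu=h$ for all $\nu\in\Gamma$, then $y^{-e}h\in\F_k^s$.
\item If $f_b\in\F_k^s$ depends on a parameter $b$ and $f_b(\tau)$ is integrable in $b$ for every $\tau$, then $\int f_b\,db\in\F_k^s$.
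\item If $f\in\F_k^s$ is holomorphic and $|f|\le C(y+y^{-1})^C$, then $f$ is a quasi-modular form of weight $k$ for $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{moebius} with $w=\bar\tau$. Fix $\nu_0,\dots,\nu_s\in\Gamma$ such that the points $\nu_i^{-1}\infty$ are finite and distinct. By Lagrange interpolation the only candidate for $R_\tau$ is
\begin{equation}\label{lagrange}
R_\tau(x)=\sum_{i=0}^s(f|_k\nu_i)(\tau)\prod_{l\ne i}\frac{x-x_{\nu_l}}{x_{\nu_i}-x_{\nu_l}} .
\end{equation}
Each condition \eqref{law} is therefore a linear relation among finitely many values of $f$. This proves (2).

For (3), put $F(\tau,w)=R_\tau\big((\tau-w)^{-1}\big)$ and $(F|\nu)(\tau,w)=j_\nu^{-k}F(\nu\tau,\nu w)$. The constant term of $R_\tau$ is $f(\tau)$. If $\nu\in\Gamma$, then \eqref{law} gives $F|\nu=F$ for $w\in\Gamma\infty$, and hence for all $w$. So $\hat f=F(\tau,\bar\tau)$ is invariant. For any $\nu\in\SL_2(\Z)$, formulas \eqref{moebius} and \eqref{lagrange} show that $F|\nu$ is a polynomial in $(\tau-w)^{-1}$ with holomorphic coefficients of size $O((|\tau|+y^{-1})^C)$. These coefficients have period $r$, since $\Gamma$ is normal. They are thus holomorphic at $\ii\infty$.
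\end{proof}

\subsection{Siegel theta series}
Let $K$ be an even lattice of signature $(2p,2m)$ with quadratic form $Q(v)=\frac12(v,v)$, and assume that $rQ(K^\vee)\subset\Z$. Fix an orthogonal splitting $v=v_++v_-$ of $K\otimes\R$ into a positive and a negative subspace, and a coset $\mu\in K^\vee/K$. For a polynomial $P$ on $K\otimes\R$ put
\[
\vartheta(\tau;P)=\sum_{v\in\mu}P(v)\,e^{2\pi\ii\tau Q(v)+4\pi yQ(v_-)} .
\]
Let $\Delta$ be the Laplacian of the Euclidean metric $(v_+,v_+)-(v_-,v_-)$. We use the following standard consequence of Poisson summation.

\begin{theorem}[{\cite[Theorem 4.1]{Bo}}]\label{poisson}
If $P$ is homogeneous of degree $l_+$ in $v_+$ and $l_-$ in $v_-$, then the substitution $\tau\mapsto\nu\tau$, for $\nu\in\Gamma$, multiplies $\vartheta(\tau;e^{-\Delta/8\pi y}P)$ by $j_\nu^{\,p+l_+}\,\bar j_\nu^{\,m+l_-}$.
\end{theorem}

In \cite{Bo} the law is stated for the full modular group, with the Weil representation as multiplier. That representation is trivial on $\Gamma(r)$ because $K$ has even rank and level dividing $r$; see \cite{Sch}.

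\begin{lemma}\label{theta}
If $P$ is homogeneous of degree $2l$ with $0\le l\le m$, then $y^l\vartheta(\tau;P)\in\F_{p+m}^{2m}$.
\end{lemma}

\begin{proof}
Write $P=\sum_i\frac{(8\pi y)^{-i}}{i!}\,e^{-\Delta/8\pi y}\Delta^iP$, and split $\Delta^iP$ into pieces $P'$ of bidegree $(l_+,l_-)$, where $l_++l_-=2l-2i$. By Theorem \ref{poisson}, the function $h=y^{m+l_-}\vartheta(\tau;e^{-\Delta/8\pi y}P')$ is invariant in weight $p-m+l_+-l_-$. The contribution of $P'$ to $y^l\vartheta(\tau;P)$ is a constant times $y^{-e}h$, with $e=m-l+i+l_-$. We have $0\le e\le 2m$, and the weight of $h$ equals $p+m-2e$. Now apply Lemma \ref{qm}(1).
\end{proof}

\subsection{Thom forms}\label{sec:thom}
Let $\V$ be a Hermitian bundle of rank $m$, with a unitary connection, on a compact orbifold. Mathai and Quillen \cite{MQ} construct a closed $2m$-form $U$ on the total space, with integral $1$ on each fibre. After rescaling, it has the following shape in real orthonormal fibre coordinates $\xi$:
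\begin{equation}\label{MQ}
U=e^{-4\pi|\xi|^2}\sum_{l=0}^mP_l(\xi,d\xi).
\end{equation}
Here $P_l$ is homogeneous of total degree $2l$ in $(\xi,d\xi)$, and its coefficients are smooth forms on the base. (It is a sum of products of $2l$ components of $\nabla\xi$ and $m-l$ entries of the curvature.)

We connect $U$ to a Thom form with compact support. Let $\mathcal E$ be the Euler vector field of $\V$. Away from the zero section we have $U=d\phi$, where $\phi=-\int_1^\infty\lambda^*(\iota_{\mathcal E}U)\,d\lambda/\lambda$ and $\lambda$ acts by scaling. Let $\chi$ be a smooth function which is $0$ near the zero section and $1$ for $|\xi|\ge1$. Put
\[
\widetilde U=U-d\big((1-t)\chi\phi\big)\qquad\text{on }[0,1]\times\V .
\]
This form is closed. It restricts to $U$ at $t=1$ and to a compactly supported Thom form $U_c$ at $t=0$. Its coefficients and all their derivatives are $O(e^{-3\pi|\xi|^2})$. When $m=0$, all these forms are the constant $1$.

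\section{Stable maps and periods of cyclic covers}\label{sec:3}

We now present the space of stable maps as the zero locus of a section of a vector bundle. We use the foundations of orbifold Gromov--Witten theory from \cite{AGV}. The various conventions for the marked gerbes change the cycles only by non-zero constants depending on the sectors.

\subsection{Reduction to non-trivial covers}\label{sec:red}
First we remove the insertions $\D$. Let $\gamma,\gamma'$ be mutually inverse twisted sectors. Their pairing $\eta(\gamma,\gamma')$ is non-zero and their complex degrees add up to $1$. By the dimension axiom, $\Lambda^\X_{0,3}(\gamma,\gamma',\cdot)$ vanishes on every basis element except $\one$, where its value is $\eta(\gamma,\gamma')$. The gluing axiom gives
\[
\Lambda^\X_{g,n+1}(\dots,\gamma,\gamma')\big|_{\Mbar_{g,n}\times\Mbar_{0,3}}
=\eta(\gamma,\gamma')\,\Lambda^\X_{g,n}(\dots,\D).
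\]
Replacing $\D$ by $\gamma,\gamma'$ does not change the weight in Theorem \ref{main}. From now on we assume $n_\D=0$ and put $k=2g-2+n_{\tw}$. The insertions then simply select an open and closed part of $\Mbar_{g,n}(\X,d)$.

A stable map to $\X$ is an admissible $G$-cover $C$ of a pointed nodal curve, together with an equivariant map $f:C\to E$ of degree $d$. The curve $C$ may be disconnected. The pointed curve $C/G$ is already stable: a rational component with at most two special points would be covered by rational curves, and $f$ would contract them. Forgetting $f$ therefore defines a map to the stack $\Mbar_{g,n}(BG)$ of admissible covers, with no contraction. This stack is smooth and proper \cite{ACV}. It suffices to study the contribution of one connected component $B$, with the monodromies at the markings prescribed by the $\gamma_i$.

Suppose that the covers in $B$ are trivial. Then every $\gamma_i$ is $\one$, and the contribution is a multiple of the pushforward of $[\Mbar_{g,n}(E,d/r)]^{\vir}$. This is zero. Indeed, for $n\ge1$ translation splits off a factor $E$ from both the moduli space and its virtual class, and $\pi$ contracts this factor. The case $n=0$ follows because pullback to $\Mbar_{g,1}$ is injective.

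We therefore fix a component $B$ of non-trivial covers $C_b$. Let $B^\circ$ be the locus of smooth covers, and let $\M_d$ be the space of degree $d$ stable maps over $B$ with the prescribed sectors. Let $G$ act on functions through both source and target, so that invariant means equivariant. An equivariant holomorphic function $C_b\to\C$ is locally constant, and it vanishes since the cover is non-trivial. Hence the spaces
\[
\V_b=H^1(C_b,\OO)^G
\]
form a vector bundle $\V$ on $B$, compatible with base change. Let $m$ be its rank.

\subsection{The lattice of homotopy classes}
Consider the equivariant cohomology group $N_b=H^1_G(C_b,L)$. Its map to $H^1(C_b,L)^G$ has finite kernel and cokernel. Apply the sequence $0\to L\to\C\to E\to0$ to sheaves of continuous functions. It shows that each $v\in N_b$ is represented by a continuous equivariant map $f:C_b\to E$, unique up to adding an equivariant function to $\C$. We have
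\begin{equation}\label{Q}
Q(v):=\frac{\ii}{2r\area(E)}\int_{C_b}v\wedge\bar v=\frac{\deg f}{r}.
\end{equation}
Thus $q^{\deg f}=e^{2\pi\ii\tau Q(v)}$, which accounts for the change of variables in Theorem \ref{main}.

An equivariant function to $\C$ vanishes at every point $x$ over a twisted marking. So $v\mapsto f(x)$ is a well-defined homomorphism from $N_b$ to a finite subgroup of $E$. Let $K_b$ be the common kernel of these homomorphisms. We call $v$ \emph{admissible} if the values $f(x)$ lie in the sectors prescribed by the $\gamma_i$. The admissible classes form a finite union of cosets of $K_b$.

For $b\in B^\circ$, write $v=v_++v_-$ for the decomposition of $N_b\otimes\R=H^1(C_b,\C)^G$ into types $(1,0)$ and $(0,1)$. The two summands are orthogonal, and $Q$ is positive on the first and negative on the second. The second is identified with $\V_b$. Put $\|v\|^2=Q(v_+)-Q(v_-)$.

\begin{lemma}\label{lattice}
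For $b\in B^\circ$, the image $K$ of $K_b$ in $N_b\otimes\R$ is an even lattice of signature $(2k-2m,2m)$. The image of $N_b$ is $K^\vee$, and $rQ(K^\vee)\subset\Z$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be $C_b/G$ with the twisted markings removed. Then $L$ defines a non-trivial local system on $\Sigma$. Its monodromy $\zeta$ around a puncture has no invariants, so the Gysin sequence gives $N_b=H^1(\Sigma,L)$. As $H^0$ and $H^2$ vanish rationally, $N_b$ has rank $-2\chi(\Sigma)=2k$. This gives the signature.

Restriction to a small circle around a puncture takes values in $L/(1-\zeta)L\cong E^\zeta$, and is the evaluation $v\mapsto f(x)$. So $K_b$ is the image of $H^1_c(\Sigma,L)$. By \eqref{Q}, the bilinear form of $Q$ is the cup product on $\Sigma$ combined with the unimodular alternating form on $L$. Poincar\'e duality now says that the image of $N_b$ is $K^\vee$. Then $rQ(K^\vee)\subset\Z$ by \eqref{Q}.

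It remains to show that $r$ divides $\deg f$ when $v\in K_b$. Choose a smooth equivariant function $h:C_b\to\C$ which is a power of a local coordinate near each ramification point and is transverse to $0$ elsewhere. Choose the representative $f$ equal to $h$ modulo $L$ near these points and transverse to $0\in E$ elsewhere. Both choices are possible because $G$ acts freely away from the ramification points. The signed number of zeros is $\deg f$ for $f$ and $0$ for $h$. In the difference the ramification points cancel, and the other zeros come in orbits of size $r$.
\end{proof}

For $b'$ near any $b\in B$ there is an equivariant map $C_{b'}\to C_b$ collapsing the vanishing cycles $\delta$. Its Leray sequence gives an exact sequence
\begin{equation}\label{spec}
0\longrightarrow N_b\longrightarrow N_{b'}\longrightarrow\textstyle\bigoplus_\delta L,
\end{equation}
where the last map takes the periods $\int_\delta v$. The groups $N_b$ are the stalks of the first equivariant direct image of $L$ from the universal cover $C\to B$. Let $\N\to B$ be the \'etal\'e space of this sheaf. It is a covering over $B^\circ$, and it is Hausdorff over each chart by the injectivity in \eqref{spec}. So $\N$ is a complex orbifold, locally isomorphic to $B$. For $d\in\Z$, the admissible classes with $rQ(v)=d$ form an open and closed part $\N_d$. The inclusion $L\subset\OO$ induces a holomorphic map over $B$,
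\[
s:\N\longrightarrow\V ,
\]
which over $B^\circ$ is $s(v)=v_-$. We also regard $s$ as a section of the pullback of $\V$.

\subsection{Periods near the boundary}\label{sec:periods}
Take a small polydisc chart $S$ centred at a point $b_0\in B$, contained with its closure in a larger chart. It has coordinates $(z_1,\dots,z_h,w)$ such that every node of $C_{b_0}$ deforms as $uu'=z_e$ for some $e$. Here $h=0$ is allowed. Over $B^\circ$ write
\[
z_e=e^{2\pi\ii(\theta_e+\ii\ell_e)},\qquad 0\le\theta_e\le1,\quad \ell_e\ge1,\qquad
\ell=\max(1,\ell_1,\dots,\ell_h).
\]
Choose a symplectic basis of $H_1(C_b,\Z)$ whose $A$-cycles are vanishing cycles and $A$-cycles of the normalization of $C_{b_0}$. Every vanishing cycle lies in their span. Let $\ba,\bb$ be the vectors of $A$- and $B$-periods of $v\in N_b$. Their entries lie in $L$.

We recall the classical degeneration formula; see \cite[Chapter III]{Fa} and, for several nodes, \cite{HN}. The normalized differentials extend to a frame of the Hodge bundle on $S$, and the period matrix is
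\begin{equation}\label{Omega}
\Omega=\sum_e(\theta_e+\ii\ell_e)\,T_e+\Omega_0,\qquad \Omega_0\text{ holomorphic on }S.
\end{equation}
Here $T_e$ is the integral symmetric matrix with $\ba^*T_e\ba=\sum_\delta|\int_\delta v|^2$, the sum being over the vanishing cycles with parameter $z_e$. (The logarithms come from integrating $du/u$ across the necks.) Put $Y=\im\Omega$. In the dual frame of $H^1(C_b,\OO)$, Riemann's bilinear relations read
\begin{equation}\label{riemann}
\begin{gathered}
s(v)=\Omega\ba-\bb,\\
-Q(v_-)=\kappa\,|Y^{-1/2}(\Omega\ba-\bb)|^2,\qquad
Q(v_+)=\kappa\,|Y^{-1/2}(\overline\Omega\ba-\bb)|^2,
\end{gathered}
\end{equation}
where $\kappa^{-1}=4r\area(E)$.

\begin{lemma}\label{periods}
The following hold on $S\cap B^\circ$, uniformly in $v$.
\begin{enumerate}
\item $c\le Y\le C\ell$.
\item $|\ba|\le C\|v\|$ and $|\bb|\le C\ell\|v\|$.
\item If $T_e\ba\ne0$, then $\|v\|^2\ge c\,\ell_e$.
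\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $Y$ is the Gram matrix of the normalized differentials. Integrating only outside the necks gives a lower bound which is continuous and positive definite on $S$. The upper bound follows from \eqref{Omega}.

Subtracting the two vectors in the second line of \eqref{riemann} gives $\ba^*Y\ba\le C\|v\|^2$. Together with (1) and $\bb=\Omega\ba-s(v)$, this proves (2).

By \eqref{Omega} and (1) we have $\ell_eT_e\le CY$. If $T_e\ba\ne0$, then $|T_e\ba|\ge c$ because its entries lie in $L$. As $T_e$ is positive semidefinite, $\ba^*T_e\ba\ge c$. Hence $c\,\ell_e\le\ba^*Y\ba\le C\|v\|^2$.
\end{proof}

By (1), the Hodge metric $-Q$ on $\V|_{B^\circ}$ is bounded above by a smooth Hermitian metric $|\cdot|^2$ on $\V$ over all of $B$. Fix such a metric and a smooth unitary connection. Let $U$, $U_c$ and $\widetilde U$ be the resulting forms of Section \ref{sec:thom}.

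\subsection{The virtual class}
Fix a closed smooth form $\alpha$ on $B$ of degree $2\dim_\C B-2m$. For $d<0$ the space $\M_d$ is empty.

\begin{proposition}\label{virtual}
For all $d\in\Z$ and $\lambda>0$, the form $(\lambda s)^*U_c$ has compact support on $\N_d$, and
\[
\int_{[\M_d]^{\vir}}\alpha=\int_{\N_d}(\lambda s)^*U_c\wedge\alpha .
\]
\end{proposition}

\begin{proof}
We first show that $s:\N_d\to\V$ is proper. Consider the classes $v\in\N_d$ over $S\cap B^\circ$ with $|s(v)|<R$. They satisfy $\|v\|^2\le d/r+2R^2$. Shrink $S$ so that all $\ell_e$ are large. Then $T_e\ba=0$ for all $e$ by Lemma \ref{periods}(3), so $v$ comes from $N_{b_0}$ by \eqref{spec}. Moreover $\ba$ and $\bb=\Omega_0\ba-s(v)$ are bounded. These classes therefore lie on finitely many sections of $\N$ over $S$. The sections are closed and the part of $\N$ over $B^\circ$ is dense, so the same holds over all of $S$. Since $B$ is compact, $s$ is proper.

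Next let $T\to B$ be any analytic base change, possibly non-reduced. On the family $C_T$ we have the exact sequence of sheaves of holomorphic maps to $L$, $\C$ and $E$. Take equivariant direct images to $T$. There are no non-zero equivariant functions to $\C$, so equivariant maps $C_T\to E$ correspond bijectively to sections of $\N|_T$ killed by $s$. Thus $\M_d$, with its analytic structure, is the zero locus of $s$ in $\N_d$.

The stack $B$ is \'etale over the stack of twisted curves. So the virtual class is defined by the obstruction theory $H^\bullet(C_b,f^*TE)^G$ relative to $B$ \cite{AGV,BF}. As $TE=E\times\C$, this is the bundle $\V$ in degree one. Hence $[\M_d]^{\vir}=0^!_\V[\mathfrak C]$, where $\mathfrak C$ is the normal cone of $\M_d$ in $\N_d$. This class is the part of $c(\V)\cap\operatorname{Segre}(\mathfrak C)$ of the expected dimension \cite[Example 4.1.8]{Fu}, so it does not depend on the embedding of $\mathfrak C$ in $\V$. We use the embedding given by $s$.

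By properness and Stokes' theorem, the right side of the formula does not depend on $\lambda$. As $\lambda\to\infty$ the graph of $\lambda s$ specializes to $\mathfrak C$ \cite[Remark 5.1.1]{Fu}. The right side therefore equals $\int_{\mathfrak C}U_c\wedge\alpha$, which is the integral of $\alpha$ over $0^!_\V[\mathfrak C]$.
\end{proof}

\section{The theta form and its modular transformation}\label{sec:4}

Proposition \ref{virtual} expresses the Gromov--Witten series as an integral of a lattice sum. In this section we deform that sum to a theta series.

\subsection{The theta form}
Let $A$ be the positive self-adjoint endomorphism of $\V|_{B^\circ}$ which compares the two metrics:
\begin{equation}\label{A}
|A\,s(v)|^2=-Q(v_-).
\end{equation}
We have $0<A\le1$. For a local section $v$ of $\N$ over $B^\circ$ and $t\in[0,1]$, put
\[
\sigma_v=\sqrt y\,\big(1-t+tA\big)\,s(v).
\]
For fixed $\tau$, define a form on $[0,1]\times B^\circ$ by
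\begin{equation}\label{Theta}
\Theta(\tau)=\sum_{v\text{ admissible}}\Theta^v,\qquad
\Theta^v=e^{2\pi\ii\tau Q(v)}\,(t,\sigma_v)^*\widetilde U .
\end{equation}
Since $|\sigma_v|^2\ge-yQ(v_-)$, we have
\begin{equation}\label{gauss}
\big|e^{2\pi\ii\tau Q(v)}\big|\,e^{-3\pi|\sigma_v|^2}\le e^{-\pi y\|v\|^2}.
\end{equation}
So the sum converges locally uniformly with all derivatives, and $\Theta(\tau)$ is closed. Its restrictions to $t=0$ and $t=1$ are
\[
\Theta_0=\sum_v e^{2\pi\ii\tau Q(v)}\big(\sqrt y\,s(v)\big)^*U_c,\qquad
\Theta_1=\sum_v e^{2\pi\ii\tau Q(v)}\big(\sqrt y\,A\,s(v)\big)^*U .
\]

\subsection{The transformation law}

\begin{proposition}\label{pointwise}
At every point $b\in B^\circ$, the coefficients of $\Theta_1$, as functions of $\tau$, belong to $\F_k^{2m}$.
\end{proposition}

\begin{proof}
The coordinates of $A\,s(v)$ and their differentials at $b$ are linear in $v\in N_b\otimes\R$. By \eqref{MQ} and \eqref{A}, each coefficient of $\Theta_1$ at $b$ has the form
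\[
\sum_{l=0}^m y^l\sum_{v\text{ admissible}}P'_l(v)\,e^{2\pi\ii\tau Q(v)+4\pi yQ(v_-)},
\]
where $P'_l$ is a homogeneous polynomial of degree $2l$, independent of $\tau$. The inner sum runs over finitely many cosets of $K_b$. By Lemma \ref{lattice}, each maps onto a coset of $K$ in $K^\vee$, with finite fibres of constant size, and Lemma \ref{theta} applies with $p+m=k$.
\end{proof}

\section{Theta integrals and cycle-valued modular forms}\label{sec:5}

The form $\Theta_0$ computes the Gromov--Witten series, and $\Theta_1$ has the right transformation law. It remains to show that their integrals over $B^\circ$ converge and agree. The coefficients of $\Theta$ may grow like a power of $\ell$. However, those which involve $d\theta_e$ decay exponentially in $\ell_e$, and they are the only ones that enter the integrals.

\subsection{The boundary estimate}
Work in a chart $S$ as in Section \ref{sec:periods}. We measure a form by its coefficients in the coordinates $t,\theta_e,\ell_e,w$. Let $\iota_e$ denote contraction with $\partial/\partial\theta_e$.

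\begin{lemma}\label{estimate}
Let $\beta$ be a smooth form on $B$. There are constants, independent of $\tau$, such that on $[0,1]\times(S\cap B^\circ)$
\begin{align*}
\sum_v|\Theta^v\wedge\beta|&\le C(y+y^{-1})^C\ell^C,\\
\sum_v|\iota_e(\Theta^v\wedge\beta)|&\le C(y+y^{-1})^C\ell^C\big(e^{-2\pi\ell_e}+e^{-cy\ell_e}\big).
\end{align*}
\end{lemma}

\begin{proof}
A form which is smooth on the closure of $S$ has bounded coefficients, and its contraction $\iota_e$ is $O(|z_e|)=O(e^{-2\pi\ell_e})$. This applies to $\beta$, to the forms on the base which occur in $\widetilde U$, and to differentials of smooth functions.

Choose a smooth unitary frame of $\V$ on $S$. By \eqref{riemann}, in this frame $A^2=\kappa\,\Phi^*Y^{-1}\Phi$, where $\Phi$ is a smooth matrix of full rank $m$. By \eqref{Omega} and Lemma \ref{periods}(1), the first derivatives of $A^2$ are bounded, its $\theta_e$-derivative is $O(e^{-2\pi\ell_e})$, and $A\ge c\,\ell^{-1/2}$. For any coordinate derivative $\partial$ we have $A\,\partial A+\partial A\,A=\partial(A^2)$. Reading this in an eigenbasis of $A$ gives $|\partial A|\le C\ell^{1/2}|\partial(A^2)|$.

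Now use
\[
s(v)=\sum_e(\theta_e+\ii\ell_e)\,T_e\ba+\Omega_0\ba-\bb
\]
and Lemma \ref{periods}(2). They show that the coordinates of $\sigma_v$ and their first derivatives are $O(\sqrt y\,\ell^C\|v\|)$. If $T_e\ba=0$, the $\theta_e$-derivative satisfies this bound with an extra factor $e^{-2\pi\ell_e}$. With \eqref{gauss} we get
\[
|\Theta^v\wedge\beta|\le C(1+y)^C\ell^C(1+\|v\|)^C\,e^{-\pi y\|v\|^2}.
\]
If $T_e\ba=0$, then $\iota_e(\Theta^v\wedge\beta)$ satisfies the same bound with an extra factor $e^{-2\pi\ell_e}$. If $T_e\ba\ne0$, then half of the Gaussian supplies a factor $e^{-cy\ell_e}$, by Lemma \ref{periods}(3).

Finally, by Lemma \ref{periods}(2) there are at most $C(1+\ell R)^C$ classes with $\|v\|\le R$. So the sum of $(1+\|v\|)^Ce^{-\pi y\|v\|^2/2}$ over all $v$ is bounded by a polynomial in $\ell$ and $y^{-1}$. Both estimates follow.
\end{proof}

\subsection{Convergence and comparison}

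\begin{theorem}\label{comparison}
For $\tau\in\HH$ and $q=e^{2\pi\ii\tau/r}$,
\begin{equation}\label{formula}
\sum_{d\ge0}q^d\int_{[\M_d]^{\vir}}\alpha=\int_{B^\circ}\Theta_1(\tau)\wedge\alpha .
\end{equation}
Both sides converge absolutely and are bounded by $C(y+y^{-1})^C$.
\end{theorem}

\begin{proof}
Cover $B$ by finitely many charts $S$. In a chart with $h=0$ we use the first estimate of Lemma \ref{estimate}. If $h>0$, a form of top degree contains every $d\theta_e$, so at each point we may use the second estimate with an index $e$ for which $\ell_e=\ell$. The function $\ell^C(e^{-2\pi\ell}+e^{-cy\ell})$ is integrable in $\ell_1,\dots,\ell_h$, and its integral is bounded by a polynomial in $y^{-1}$. Hence, for smooth $\beta$ of the appropriate degree, the series $\sum_v\Theta^v\wedge\beta$ is absolutely integrable term by term on $[0,1]\times B^\circ$ and on each slice $\{t\}\times B^\circ$, with a bound $C(y+y^{-1})^C$.

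At $t=0$, group the terms by $d=rQ(v)$. The part of $\N_d$ over the boundary has measure zero, so Proposition \ref{virtual} with $\lambda=\sqrt y$ gives
\[
\int_{B^\circ}\Theta_0\wedge\alpha
=\sum_{d\in\Z}q^d\int_{\N_d}(\sqrt y\,s)^*U_c\wedge\alpha
=\sum_{d\ge0}q^d\int_{[\M_d]^{\vir}}\alpha .
\]

Let $\{\rho_i\}$ be a smooth partition of unity on $B$ subordinate to the charts. Apply Stokes' theorem to $\Theta\wedge\rho_i\alpha$ on $[0,1]\times\{\ell\le R\}$. The vector $\partial/\partial\theta_e$ is tangent to the face $\ell_e=R$, and this face has volume $O(R^h)$. By Lemma \ref{estimate} its contribution tends to $0$ as $R\to\infty$. Thus
\[
\int_{B^\circ}(\Theta_1-\Theta_0)\wedge\rho_i\alpha
=\int_{[0,1]\times B^\circ}\Theta\wedge d\rho_i\wedge\alpha .
\]
The right sides add up to zero, since $\sum_i d\rho_i=0$.
\end{proof}

\subsection{Quasi-modularity}
We can now prove Theorem \ref{main}. By Poincar\'e duality, a coordinate of $\Lambda^\X_{g,n}(\gamma_1,\dots,\gamma_n)(q)$ is its pairing with a cohomology class of $\Mbar_{g,n}$. By Section \ref{sec:red} we may assume $n_\D=0$. The pairing is then a finite linear combination of series \eqref{formula}, one for each component $B$ of non-trivial covers, where $\alpha$ represents the pullback of the class to $B$. The weight $k=2g-2+n_{\tw}$ is the same for all $B$.

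The left side of \eqref{formula} is a power series which converges for $|q|<1$. It is therefore holomorphic on $\HH$, and it is bounded by $C(y+y^{-1})^C$. The right side belongs to $\F_k^{2m}$, by Proposition \ref{pointwise} and Lemma \ref{qm}(2). By Lemma \ref{qm}(3), the series is a quasi-modular form of weight $k$ for $\Gamma(r)$. \qed

\begin{remark}
Take $r=3$, $g=0$, and the three sectors of degree $1/3$. Then $B$ is a point with automorphism group $G$, the cover is $E$ itself, and $m=0$. The admissible classes are the maps $u\mapsto\lambda u$ with $\lambda\in L$ and $\lambda\equiv1\bmod\sqrt{-3}$. Formula \eqref{formula} gives
\[
\frac13\sum_{\lambda}q^{|\lambda|^2}=q+q^4+2q^7+\cdots,
\]
which is the three-point function computed in \cite{ST,HS}.
\end{remark}

\end{document}
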